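# A short proof that strictly nef Λ²T characterizes projective spaces and quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yang proved that a complex projective manifold of dimension $n>4$ with strictly nef $\Lambda^2T_X$ is a projective space or a quadric. We give a short proof, valid for $n\ge4$. It uses no structure theorem for manifolds with nef tangent or anticanonical bundle, and it does not use the Miyaoka–Dedieu–Höring characterization of quadrics. A section of least degree excludes fibrations over curves. A discriminant and one Riemann–Roch computation identify the quadric.

## 1. Introduction

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq 1$. A vector bundle $E$ on $X$ is *strictly nef* if $\mathcal O(1)$, on the bundle of one-dimensional quotients of $E$, has positive degree on every curve. Equivalently, for every nonconstant map $f$ from a smooth projective curve to $X$, every quotient line bundle of $f^*E$ has positive degree. This property passes to nonzero quotient bundles and to pull-backs by finite maps.

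**Main Theorem.**

1. *If $T_X$ is strictly nef, then $X\cong\mathbb P^n$.*
2. *If $n\ge4$ and $\Lambda^2T_X$ is strictly nef, then $X$ is $\mathbb P^n$ or a smooth quadric $Q^n$.*

This contains Theorems 1.2 and 1.3 of Li–Yang [LY]. Their other two theorems, on uniruledness and on elliptic curves, are proved along the way (Lemma 2 and Corollary 4).

### Earlier proofs

For ample bundles, (1) is due to Mori [Mo] and (2) to Cho–Sato [CS].

Li and Yang proved (1), and (2) for $n>4$. They first show that $T_X$ is nef, by analysing the singular fibres of a contraction. They then use the Demailly–Peternell–Schneider structure theorem and Atiyah's classification to show that $X$ is Fano.

The simplest proof I know is that of Li–Ou–Yang [LOY], which gives (2) for $n\ge3$. It first proves that $X$ is rationally connected. This uses the structure theorems of Cao [Ca] and Cao–Höring [CH], and a theorem of Zuo on fundamental groups. Watanabe's later work on nef $\Lambda^2T_X$ [Wa] also rests on [CH].

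Both [LY] and [LOY] then invoke the theorem that a Fano $n$-fold whose rational curves all have anticanonical degree at least $n$ is $\mathbb P^n$ or $Q^n$. This was stated by Miyaoka [Mi] and proved by Dedieu–Höring [DH]. Its proof studies a second family of rational curves, of degree $2n$, and concludes with recognition results of Araujo, Hwang and Mok.

### What is new

The statements are known. The contribution is a direct argument for each half of the proof.

* **$X$ is Fano (§3).** A section of least degree and a congruence modulo $n$ replace the structure theorems. We need no information about singular fibres, and we do not first prove nefness of $T_X$ or rational connectedness.
* **Recognizing the quadric (§4).** The tangent directions of minimal rational curves form a smooth hypersurface at *every* point. Its discriminant forces it to be a quadric. Riemann–Roch then shows that the curves through one point sweep out a divisor $D$ with $-K_X\sim nD$. This replaces [DH] and the recognition results behind it.

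### Results used

Besides Kodaira vanishing, Riemann–Roch, Tsen's theorem and the basic deformation theory of curves [Ko, Ch. I–II], the Main Theorem uses the following. The *degree* of a rational curve $C$ always means $-K_X\cdot C$.

**(a) Yau** ([Y]; [Kb, §IV.4]). If $K_X\equiv0$ and $c_2(X)\cdot H^{n-2}\le0$ for an ample $H$, then $X$ has a finite étale cover by an abelian variety.

**(b) Extremal contractions** ([KM, Thm. 3.7]; [Wi, Thm. 1.1]). If $K_X$ is not nef, some $K_X$-negative extremal ray $R$ has a contraction $\pi:X\to B$, with connected fibres and $B$ normal and projective. The divisor $-K_X$ is $\pi$-ample, and line bundles of degree zero on $R$ come from $B$. If all rational curves have degree at least $d$, every positive-dimensional fibre $F$ satisfies the Ionescu–Wiśniewski inequality
$$\dim\operatorname{Exc}(\pi)+\dim F\ge n+d-1.$$

**(c) Cho–Miyaoka–Shepherd-Barron** ([CMS]; [Ke]). A Fano $n$-fold whose rational curves all have degree at least $n+1$ is $\mathbb P^n$.

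**(d) Fulton–Hansen** [FH]. An unramified morphism $Z\to\mathbb P^r$ from an irreducible projective variety with $2\dim Z>r$ is a closed embedding.

**(e) Kobayashi–Ochiai** [KO1]. If $-K_X\sim nD$ with $D$ an ample divisor, then $X\cong Q^n$.

Both earlier proofs also depend on (a)–(c), directly or through the theorems they cite. Results (d) and (e) are classical and have short proofs.

## 2. Rational curves, and the proof of (1)

The two lemmas of this section follow ideas already in [LY].

**Lemma 1.** *Let $n\ge3$ and let $\Lambda^2T_X$ be strictly nef. Every rational curve $f:\mathbb P^1\to X$ has degree at least $n$. If $n\ge4$ and the degree is $n$, then $f$ is an immersion and*
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{n-2}\oplus\mathcal O.\tag{2.1}$$

*Proof.* Write $f^*T_X=\bigoplus\mathcal O(a_i)$ with $a_1\ge\dots\ge a_n$. Since $df\neq0$, we have $a_1\ge2$. Strict nefness gives $a_{n-1}+a_n\ge1$, so $a_{n-1}\ge1$. Hence
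$$a_1+(a_2+\dots+a_{n-2})+(a_{n-1}+a_n)\ge2+(n-3)+1=n.$$
For $n\ge4$, equality forces $a_1=2$ and $a_2=\dots=a_{n-2}=1$, and therefore $a_{n-1}=1$ and $a_n=0$. Then $df$ maps $T_{\mathbb P^1}$ isomorphically onto $\mathcal O(2)$. ∎

**Lemma 2.** *If $E=\Lambda^rT_X$ is strictly nef for some $1\le r\le n$, then $-K_X$ is nef and not numerically trivial. In particular $K_X$ is not nef, and $X$ is uniruled.*

*Proof.* The nef line bundle $\det E$ is a positive multiple of $-K_X$. Suppose $K_X\equiv0$. Then $r<n$. Let $\xi$ be the nef tautological class of $E$, and let $H$ be ample on $X$. Since $c_1(X)=0$ in rational cohomology, the splitting principle gives $c_2(E)=\binom{n-2}{r-1}c_2(X)$. Therefore
$$0\le\xi^{\operatorname{rk}E+1}\cdot H^{n-2}=\big(c_1(E)^2-c_2(E)\big)\cdot H^{n-2}=-\tbinom{n-2}{r-1}\,c_2(X)\cdot H^{n-2}.$$
By (a), $E$ becomes trivial on a finite cover, contradicting strict nefness.

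It follows that $-K_X\cdot H^{n-1}>0$, so $X$ is uniruled by the Miyaoka–Mori criterion [MM]. (Uniruledness is not used below.) ∎

*Proof of Main Theorem (1).* If $T_X$ is strictly nef, then on a rational curve all $a_i\ge1$ and $a_1\ge2$. So all rational curves have degree at least $n+1$. By Lemma 2 there is a contraction as in (b), and the inequality in (b) shows that it maps $X$ to a point. Thus $X$ is Fano, and (c) applies. ∎

## 3. $X$ is Fano

For projective bundles the next bound is due to Mukai–Sakai [MS]; see [HN] for flag bundles. The proof is Mori's bend-and-break, and it allows singular fibres.

**Lemma 3.** *Let $W$ be a smooth projective variety of dimension $k+1$, and let $W\to B$ be a morphism to a smooth projective curve of genus $g$. If it has a section, then it has a section whose normal bundle $N$ satisfies $\deg N\le kg$.*

*Proof.* Choose a section $s$ of least degree with respect to an ample divisor on $W$, and fix $b\in B$. Sections form an open subscheme of the Hilbert scheme of $W$. Its dimension at $s$ is at least $\chi(N)=\deg N+k(1-g)$. Passing through $s(b)$ imposes at most $k$ conditions.

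Suppose $\deg N>kg$. Then there is a nonconstant one-parameter family of sections through $s(b)$, containing $s$. It defines a rational map $T\times B\dashrightarrow W$ over $B$, with $T$ a smooth projective curve, which contracts $T\times\{b\}$. By the rigidity lemma this map is not a morphism.

Resolve it by blowing up points. Some exceptional curve is not contracted in $W$; say it lies over $t\in T$. The strict transform of $\{t\}\times B$ then gives a section of smaller degree than $s$, a contradiction. ∎

**Corollary 4.** *A strictly nef bundle $E$ on an elliptic curve has positive degree, and is ample.*

*Proof.* Let $r=\operatorname{rk}E$. A section of the projectivization of $E$ is an exact sequence $0\to S\to E\to Q\to0$ with $Q$ a line bundle. Its normal bundle is $S^*\otimes Q$. Lemma 3 gives such a sequence with
$$r\deg Q-\deg E\le r-1.$$
Since $\deg Q\ge1$, we get $\deg E\ge1$.

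The same holds for every nonzero quotient bundle of $E$, which is Hartshorne's criterion for ampleness [Ha]. (Only positivity of the degree is used below.) ∎

**Proposition 5.** *If $n\ge3$ and $\Lambda^2T_X$ is strictly nef, then $X$ is Fano of Picard number one.*

*Proof.* By Lemma 2 there is a contraction $\pi:X\to B$ as in (b). By Lemma 1, $\dim\operatorname{Exc}(\pi)+\dim F\ge2n-1$. So $\operatorname{Exc}(\pi)=X$ and $\dim B\le1$. If $B$ is a point, we are done. Suppose that $B$ is a smooth curve of genus $g$.

A general fibre is a Fano $(n-1)$-fold whose rational curves have degree at least $n$. By (c) it is $\mathbb P^{n-1}$. By Tsen's theorem, the generic fibre is a projective space over $\mathbb C(B)$. In particular $\pi$ has a section. Let $H$ be the closure of a hyperplane of the generic fibre. The divisor $K_{X/B}+nH$ has degree zero on the contracted ray, so
$$-K_{X/B}\sim nH+\pi^*A\tag{3.1}$$
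for some divisor $A$ on $B$.

If $g\ge1$, make a base change by a connected étale cover of $B$ of degree $n$. This preserves smoothness of $X$, strict nefness of $\Lambda^2T_X$, the existence of a section, and (3.1). It multiplies $\deg A$ and $g-1$ by $n$. We may therefore assume that $g=0$, or $g\ge4$, or $g=1$ and $n\mid\deg A$.

By Lemma 3 there is a section $s$ with $\deg N\le(n-1)g$. The differential of $\pi$ gives a splitting $s^*T_X=T_B\oplus N$. Hence $T_B\otimes N$ is a direct summand of $s^*\Lambda^2T_X$, and is strictly nef.

* If $g=0$, then $s$ is a rational curve of degree $2+\deg N\le2<n$. This contradicts Lemma 1.
* If $g\ge4$, then $\deg(T_B\otimes N)\le(n-1)(2-g)<0$. This contradicts nefness.
* If $g=1$ and $n\mid\deg A$, then $N$ is strictly nef, so $0<\deg N\le n-1$ by Corollary 4. But $\deg N=-K_{X/B}\cdot s(B)$ is divisible by $n$, by (3.1).

All three cases are impossible. ∎

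## 4. The quadric, and the proof of (2)

Let $n\ge4$ and let $\Lambda^2T_X$ be strictly nef. By Proposition 5, $X$ is Fano of Picard number one. If $X$ has no rational curve of degree $n$, then $X\cong\mathbb P^n$ by Lemma 1 and (c). So assume that it has one. We prove that $X\cong Q^n$.

Kodaira vanishing gives $H^i(X,\mathcal O_X)=0$ for $i>0$, so $\chi(\mathcal O_X)=1$. We use the following standard consequences.

* $H^0(X,\Omega^1_X)=0$, and $H^2(X,\mathbb Q)=\mathbb Qh$, where $h=c_1(X)/n$.
* $X$ has no nontrivial connected finite étale cover, since such a cover is Fano and also has $\chi(\mathcal O)=1$.
* A numerically trivial line bundle on $X$ is trivial, since it has $h^0=\chi=1$.

By (e), it suffices to show that $h$ is the class of an integral divisor.

### Step 1. The tangent directions form smooth hypersurfaces

Let $M$ be a component of the normalized space of rational curves on $X$ that parametrizes curves of degree $n$. Let $p:U\to M$ be the universal $\mathbb P^1$-bundle and $\varepsilon:U\to X$ the evaluation map; see [Ko, II.2–II.3].

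Since $-K_X$ is ample and $n$ is the least degree of a rational curve, $M$ is projective. By (2.1) *every* member is free. Hence $M$ is smooth of dimension $2n-3$, and $\varepsilon$ is smooth and surjective of relative dimension $n-2$. The finite part of the Stein factorization of $\varepsilon$ is étale, hence trivial. So each fibre $U_x=\varepsilon^{-1}(x)$ is smooth and irreducible.

Let $P\to X$ be the bundle of *lines* in $T_X$. All members of $M$ are immersed, so taking tangent directions defines Mori's tangent map
$$\tau:U\to P,\qquad \tau^*\mathcal O_P(-1)=T_{U/M}.$$

Its restriction $\tau_x:U_x\to P_x\cong\mathbb P^{n-1}$ is unramified, by the following standard computation (cf. [Hw1]). Represent a point of $U_x$ by $f:(\mathbb P^1,o)\to(X,x)$, with normal bundle $N_f=\mathcal O(1)^{n-2}\oplus\mathcal O$. The tangent space to $U_x$ is $H^0(N_f(-o))$, and $d\tau_x$ sends a section to its derivative at $o$. The kernel is $H^0(N_f(-2o))=0$.

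Since $2(n-2)>n-1$, (d) shows that every $\tau_x$ is an embedding. Hence $\tau$ is injective and unramified, so it is a closed embedding. We regard $U$ as a divisor in $P$. Its fibres over $X$ are all smooth hypersurfaces, of some degree $m\ge1$. It is defined by a section
$$q\in H^0(X,\operatorname{Sym}^m\Omega^1_X\otimes L)$$
for some line bundle $L$ on $X$.

### Step 2. The hypersurfaces are quadrics

Bounding $m$ through the class of this divisor is the strategy of [DH]; see also [Hw2]. Here smoothness of all the fibres makes the computation immediate.

Let $C\subset U$ be a fibre of $p$, and let $\zeta=c_1(\mathcal O_P(1))$. We omit pull-backs from $X$ in the notation. Then $\zeta\cdot C=-2$ and $h\cdot C=1$. Since $-K_P=n\zeta+2nh$, we have $K_P\cdot C=0$. Also $K_U\cdot C=-2$. Adjunction for the divisor $U$, of class $m\zeta+L$, gives
$$L\cdot C=2m-2.\tag{4.1}$$

If $m=1$, then $L$ is numerically trivial, hence trivial. So $q$ is a nonzero holomorphic $1$-form, which is impossible.

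Thus $m\ge2$. The discriminant of forms of degree $m$ in $n$ variables is an $\mathrm{SL}_n$-invariant polynomial of degree $n(m-1)^{n-1}$. It vanishes exactly on the singular forms. So $\operatorname{Disc}(q)$ is a nowhere vanishing section of
$$\big(L^{\otimes n}\otimes K_X^{\otimes m}\big)^{\otimes(m-1)^{n-1}}.$$
Hence $c_1(L)=mh$, that is, $L\cdot C=m$. Comparing with (4.1), we obtain
$$m=2,\qquad c_1(L)=2h.$$
In particular $q$ is an everywhere nondegenerate quadratic form on $T_X$ with values in $L$.

### Step 3. The Chern character along the curves through a point

Fix $x\in X$. Let $Z=U_x\subset\mathbb P^{n-1}$, a smooth quadric of dimension $n-2$. Let $Y=Z\times_MU$. This is a $\mathbb P^1$-bundle over $Z$, with diagonal section $\Sigma\cong Z$. The map
$$\mu:Y\to X,\qquad \mu(z,u)=\varepsilon(u),$$
contracts $\Sigma$ to $x$. The line bundle $\ell=T_{Y/Z}$ is a $q$-isotropic subbundle of $\mu^*T_X$, and $N_{\Sigma/Y}=\ell|_\Sigma=\mathcal O_Z(-1)$.

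Put $\eta=\mu^*h$, and let $\theta$ be the pull-back to $Y$ of the hyperplane class of $Z$. Then $[\Sigma]=\eta-\theta$, because both sides have degree one on the fibres and have the same restriction to $\Sigma$. Since $\eta\cdot[\Sigma]=0$, we get
$$\eta^2=\eta\theta,\qquad \int_Y\eta^{n-1}=\int_Y\eta\,\theta^{n-2}=2.\tag{4.2}$$

The filtration $\ell\subset\ell^\perp\subset\mu^*T_X$ has graded pieces
$$G_2=\ell,\qquad G_1=\ell^\perp/\ell,\qquad G_0=\ell^{-1}\otimes\mu^*L.$$
On each fibre of $Y\to Z$, the line bundles $G_2$ and $G_0$ have degrees $2$ and $0$. So $G_1$ restricts to $\mathcal O(1)^{n-2}$, by (2.1).

Therefore each $G_a(-a\Sigma)$ is pulled back from $Z$. The class $e^{-a\eta}\operatorname{ch}(G_a)$ is then also pulled back from $Z$, and can be read off on $\Sigma$. On $\Sigma$ we have $\eta=0$, the bundle $\mu^*T_X$ is trivial, $G_2=\mathcal O_Z(-1)$ and $G_0=\mathcal O_Z(1)$. Thus
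$$\operatorname{ch}(\mu^*T_X)=e^{2\eta}e^{-\theta}+e^{\eta}\big(n-e^{\theta}-e^{-\theta}\big)+e^{\theta}.$$

As a power series in $\eta$ and $\theta$, the right side is $n$ plus a multiple of $\eta$. By (4.2) we may therefore replace $\theta$ by $\eta$:
$$\operatorname{ch}(\mu^*T_X)=(n+2)e^{\eta}-e^{2\eta}-1.$$
This is the same formula as on $Q^n$; compare the Chern class identities for conformal structures in [KO2]. The Chern character determines the Todd class, so
$$\mu^*\operatorname{td}(X)=\Big(\frac{\eta}{1-e^{-\eta}}\Big)^{n+2}\,\frac{1-e^{-2\eta}}{2\eta}.\tag{4.3}$$

### Step 4. Riemann–Roch

Since $\dim Y=n-1$, the cycle $D=\mu_*[Y]$ is a divisor with integer coefficients on $X$. Write its class as $\delta h$. We show that $\delta=1$.

Both $L$ and $L^{-1}\otimes K_X^{-1}$ are ample, as their classes are $2h$ and $(n-2)h$. By Kodaira vanishing, all cohomology of $L^{-1}$ vanishes. So Riemann–Roch gives
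$$1=\chi(\mathcal O_X)-\chi(L^{-1})=\int_X h\cdot\frac{1-e^{-2h}}{h}\,\operatorname{td}(X),$$
where the fraction denotes a power series in $h$. Multiply by $\delta$, and use the projection formula, (4.2) and (4.3):
$$\delta=\int_Y\frac{1-e^{-2\eta}}{\eta}\,\mu^*\operatorname{td}(X)=\operatorname*{Res}_{t=0}\frac{(1-e^{-2t})^2}{(1-e^{-t})^{n+2}}\,dt.$$
The substitution $u=1-e^{-t}$ turns this into
$$\delta=\operatorname*{Res}_{u=0}\frac{(2-u)^2}{1-u}\,\frac{du}{u^n}=\operatorname*{Res}_{u=0}\Big(\frac1{1-u}+3-u\Big)\frac{du}{u^n}=1.$$

Thus $-K_X\equiv nD$. Hence $D$ is ample and $-K_X\sim nD$. By (e), $X\cong Q^n$. This completes the proof of the Main Theorem. ∎

**Remark (dimension three).** The case $n=3$ lies outside the statement of [LY] but is covered by [LOY]. Proposition 5 and the degree bound of Lemma 1 hold for $n=3$. So this case also follows without any structure theorem, if one replaces §4 by the known fact that a Fano threefold whose rational curves all have degree at least $3$ is $\mathbb P^3$ or $Q^3$ [DH, Thm. C].
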